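\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tri}{\ol{\nabla}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cin}{\subseteq}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\vt}{\operatorname{vt}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Sd}{\mathsf{Sd}}
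\newcommand{\IsoHorn}{\mathsf{IsoHorn}}
\newcommand{\Bdry}{\mathsf{Bdry}}

\begin{document}

\title[Fibrations in minimal model structures]{Subdivided iso-horns and the fibrations in minimal model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller showed that iso-horn inclusions detect the fibrant objects of the minimal model structure on simplicial sets. We show that certain subdivisions of them detect all fibrations, and we prove both statements for a class of presheaf categories that includes cellular and dendroidal sets. For simplicial sets, the least number of maps between countable objects that generate the trivial cofibrations is the dominating number $\fd$. In particular, the iso-horn inclusions alone do not generate them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To work in a model category, one needs to be able to recognize its fibrations. In the Kan--Quillen model structure the horn inclusions do two jobs at once: they detect the fibrant objects, and they detect the fibrations over an arbitrary base. For the model structures on presheaf categories produced by Cisinski's theory \cite{Cis06,Cis19}, these jobs come apart. The theory supplies an explicit set of maps that detects the fibrations with fibrant codomain, but it obtains a set of generating trivial cofibrations only from a cardinality argument.

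The most basic of these model structures is the \emph{minimal} one. Its cofibrations are the monomorphisms, and its class of weak equivalences is as small as possible. Feller \cite[Thm.~5.10]{Feller} proved that a simplicial set is fibrant in the minimal model structure exactly when it has fillers for \emph{iso-horns}. An iso-horn is a horn in an \emph{isoplex}, which is the nerve of $0\to 1\to\cdots\to n$ with one generating arrow inverted. This result does not describe the fibrations over a base that is not fibrant. It is also specific to simplicial sets, and Feller asked for conditions under which it extends to presheaves on other categories, such as Joyal's cell category $\Theta$ and the tree category $\Omega$ \cite[Rmk.~5.11]{Feller}. In this paper we settle both points.

Our main tool is a subdivision functor $S$ suited to the minimal model structure. It keeps a copy of each cell and separates that copy from the boundary of the cell by a collar of isomorphisms. For instance, $S\Delta[1]$ is
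\[
\bullet\rightleftarrows\bullet\rightleftarrows\bullet\longrightarrow\bullet\rightleftarrows\bullet\rightleftarrows\bullet ,
\]
where each $\rightleftarrows$ is a copy of the nerve $J$ of the free isomorphism. We subdivide repeatedly, and at each step we may set aside a subcomplex that is not to be subdivided again. The only requirement is that the process ends along every nested sequence of cells. Applying such a process to an iso-horn inclusion gives a \emph{subdivided iso-horn inclusion}. The definition is combinatorial and does not mention weak equivalences.

Recall that the \emph{dominating number} $\fd$ is the least size of a cofinal subset of $\bN^{\bN}$ in the pointwise order. It satisfies $\aleph_1\le\fd\le 2^{\aleph_0}$.

\begin{thm*}[Thms.~\ref{thm:objects}, \ref{thm:fibrations} and \ref{thm:size}]
Let $A$ be $\Delta$, $\Theta_n$, $\Theta$, $\Omega$, or any other Eilenberg--Zilber category that is narrow in the sense of Definition~\ref{def:narrow}. The following hold in the minimal model structure on presheaves on $A$.
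\begin{enumerate}
\item A presheaf is fibrant exactly when it has fillers for all iso-horns.
\item An arbitrary map is a fibration exactly when it has the right lifting property with respect to all subdivided iso-horn inclusions.
\item For $A=\Delta$, the trivial cofibrations are generated by $\fd$ subdivided iso-horn inclusions, each between countable simplicial sets. In every generating set of trivial cofibrations, the codomains have at least $\fd$ vertices in total.
\end{enumerate}
\end{thm*}

Feller's theorem is part (1) for $A=\Delta$. Part (2) holds for every Eilenberg--Zilber category if one subdivides pushout-products in place of iso-horn inclusions. Part (3) shows that no countable family of maps between countable simplicial sets can replace the family in (2). It also shows that ZFC does not decide whether $\aleph_1$ such maps suffice, since it does not decide whether $\fd=\aleph_1$ \cite{Blass}.

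One direction of (2) follows once we know that subdivision preserves homotopy types. For the other, we show that every presheaf is naturally a retract of a subdivision of its fibrant replacement. Every trivial cofibration is then a retract of a subdivision of a trivial cofibration between fibrant objects, and the latter are generated by iso-horn inclusions.

Several of our ideas have precedents. The proof of (1) uses Feller's widenings, with a new induction that accommodates automorphisms. Filling horns after subdivision is the idea behind Kan's functor $\mathrm{Ex}^\infty$ \cite{Kan}, and Beke \cite{Beke} used barycentric subdivisions of ordinary horns to define variants of Kan fibrations. Sattler \cite{Sattler} gave sufficient conditions for the pushout-products with the endpoints of an interval to generate all trivial cofibrations; by (3), that conclusion fails for $J$. It is known that Cisinski's anodyne maps can fall short of the trivial cofibrations in general; see \cite[Sec.~1.3]{Cis06}, and \cite{Campbell} for the Joyal model structure. Like Campbell, we argue by finding a non-invertible trivial cofibration with the right lifting property in question.

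\subsection{Outline}
Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:isohorns} defines iso-horns for general $A$ and proves (1). We construct subdivisions in Section~\ref{sec:subdivisions}, prove (2) in Section~\ref{sec:fibrations}, and prove (3) in Section~\ref{sec:size}.

\section{Background}\label{sec:background}

We collect here what we need about Eilenberg--Zilber categories and Cisinski's theory.

\subsection{Eilenberg--Zilber categories}
Throughout, $A$ is an \emph{Eilenberg--Zilber category} in the sense of \cite[Sec.~6]{BM}. This is a small category with an $\bN$-valued degree function on its objects such that
\begin{itemize}
\item isomorphisms preserve degree and all other monomorphisms raise it;
\item every morphism is a split epimorphism followed by a monomorphism;
\item any two split epimorphisms with the same domain have an absolute pushout.
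\end{itemize}
Examples include $\Delta$ and $\Omega$ \cite{BM}, and $\Theta_n$ and $\Theta=\bigcup_n\Theta_n$ \cite{Berger,BR}.

We write $\Psh(A)$ for the category of presheaves and identify each object $a$ with the presheaf it represents. A \emph{cell} of $X$ is a map $a\to X$. It is \emph{degenerate} if it factors through a non-invertible split epimorphism of $A$. A \emph{face} of $a$ is a subpresheaf which is the image of a morphism $b\to a$. Faces are representable, images of faces are faces, and every chain of faces of $a$ is finite. The union of the proper faces is $\partial a$. We let $\Bdry$ be the set of inclusions $\partial a/\Gamma\hookrightarrow a/\Gamma$, where $\Gamma$ is a subgroup of $\operatorname{Aut}(a)$.

\begin{prop}[{\cite[Sec.~6]{BM}, \cite[Prop.~6.2.11]{ACCRS}}]\label{prop:cells}
Every monomorphism $X\hookrightarrow Y$ is the composite of a sequence of maps, the $n$th of which is a pushout of a coproduct of maps $\partial a/\Gamma\hookrightarrow a/\Gamma$ with $a$ of degree $n$.
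\end{prop}

The attached cells $a\to Y$ are non-degenerate, because a degenerate cell lies in every subpresheaf containing its proper faces. In particular, $\partial a/\Gamma$ is built from cells of degree less than that of $a$.

\subsection{Vertices and the presheaf $J$}
Fix a set $E$ of objects such that every object of $A$ receives a morphism from a member of $E$. For $\Delta$, $\Theta_n$ and $\Theta$ we take the terminal object, and for $\Omega$ we take the tree $\eta$ with one edge and no nodes. A \emph{vertex} of $X$ is a cell with domain in $E$, and $\vt(X)$ is the set of vertices.

Let $J(a)=\{0,1\}^{\vt(a)}$. Maps $X\to J$ correspond to functions $\vt(X)\to\{0,1\}$, so they extend along all monomorphisms. The constant functions give two disjoint points $0$ and $1$ of $J$, which are exchanged by an automorphism. For $A=\Delta$ this is the nerve of the free isomorphism.

\subsection{The minimal model structure}
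For a class of maps $\Lambda$, we write $\ol{\Lambda}$ for its closure under pushouts, transfinite composites and retracts, and we say that $\Lambda$ \emph{generates} $\ol\Lambda$. Let $\mcA$ be the set of pushout-products
\[
(\{0\}\times Y)\cup(J\times X)\hookrightarrow J\times Y
\]
with $X\hookrightarrow Y$ in $\Bdry$. The maps in $\ol{\mcA}$ are called \emph{anodyne}. They include the displayed map for every monomorphism $X\hookrightarrow Y$.

The next statement is \cite[Thm.~2.4.19]{Cis19} for the cylinder $J\times-$. Its hypotheses and the minimality assertion are checked in \cite[Sec.~3]{Feller}, using only the properties of $J$ listed above.

\begin{thm}[Cisinski]\label{thm:cisinski}
There is a cofibrantly generated model structure on $\Psh(A)$ in which the cofibrations are the monomorphisms, anodyne maps are trivial cofibrations, and a map with fibrant codomain is a fibration exactly when it has the right lifting property with respect to $\mcA$. It has the smallest class of weak equivalences among the model structures with these cofibrations.
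\end{thm}

All homotopical terms refer to this \emph{minimal model structure}. Note that for dendroidal sets all monomorphisms are cofibrations, not only the normal ones. The object $J\times X$ is a cylinder for $X$. By the retract argument, \emph{a trivial cofibration with fibrant codomain is anodyne}.

Since all objects are cofibrant, the model structure is left proper. For the same reason, coproducts, pushouts along monomorphisms and unions of increasing sequences take objectwise weak equivalences to weak equivalences \cite{Hirschhorn}. This gives the usual induction principle.

\begin{lem}\label{lem:induction}
Let $\theta$ be a natural transformation between two functors $\Psh(A)/L\to\Psh(A)$ that preserve colimits and monomorphisms. If $\theta$ is a weak equivalence at every object of the form $a/\Gamma\to L$, then it is a weak equivalence at every object.
\end{lem}

\begin{proof}
Suppose the conclusion holds for objects built from cells of degree less than $n$. These include $\partial a/\Gamma$ for $a$ of degree $n$, so by taking coproducts and pushouts it holds for objects built from cells of degree at most $n$. Now take the union in Proposition~\ref{prop:cells}.
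\end{proof}

\section{Iso-horns in presheaf categories}\label{sec:isohorns}

In this section we carry the widenings of \cite[Sec.~4]{Feller} over to $\Psh(A)$, and we give a condition on $A$ under which it is enough to widen at one vertex at a time.

\begin{defn}
For $\nu\cin\vt(Y)$, the \emph{widening} $W_\nu Y\cin J\times Y$ consists of the cells $(t,y)\colon b\to J\times Y$ such that $t_j=0$ for each $j\in\vt(b)$ with $yj\notin\nu$. For a presheaf $M$ over $Y$, we write $W_\nu M$ for its widening at the preimage of $\nu$. We identify $Y$ with $\{0\}\times Y$. The \emph{inclusion $X\cin Y$ widened at $\nu$} is
\[
Y\cup W_\nu X\hookrightarrow W_\nu Y.
\]
An \emph{iso-horn inclusion} is a map $\partial a/\Gamma\hookrightarrow a/\Gamma$ widened at a single vertex of $a/\Gamma$. The set of iso-horn inclusions is $\IsoHorn$.
\end{defn}

For $A=\Delta$ these are Feller's iso-horn inclusions. The maps in $\mcA$ are the maps in $\Bdry$ widened at all of their vertices. Parts (1) and (3) of the next lemma are Propositions 4.11 and 4.14 of \cite{Feller} in the simplicial case.

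\begin{lem}\label{lem:wide}
Let $\bV\hookrightarrow\tri$ be the inclusion $X\cin Y$ widened at $\nu$.
\begin{enumerate}
\item It is anodyne.
\item There is a map $J\times\tri\to\tri$, written $(t,z)\mapsto t\cdot z$, such that $1\cdot z=z$, and such that $t\cdot z$ lies in $\bV$ whenever $t=0$ or $z$ lies in $\bV$.
\item If $\nu=\mu\sqcup\mu'$, it is a pushout of $X\cin Y$ widened at $\mu$, followed by $W_\mu X\cin W_\mu Y$ widened at the preimage of $\mu'$.
\item If $Y$ is built from $X$ by attaching cells $b/\Gamma\to Y$, it is a transfinite composite of pushouts of the maps $\partial b/\Gamma\hookrightarrow b/\Gamma$ widened at the preimages of $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), resetting $t_j$ to $0$ whenever $yj\notin\nu$ exhibits the map as a retract of $Y\cup(J\times X)\hookrightarrow J\times Y$. For (2), put $t\cdot(t',y)=(tt',y)$, using the pointwise product. For (3), use the factorization
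\[
Y\cup W_\nu X\ \cin\ W_\mu Y\cup W_\nu X\ \cin\ W_\nu Y .
\]
The first map is the stated pushout because $W_\mu Y\cap(Y\cup W_\nu X)=Y\cup W_\mu X$. The second is identified by the isomorphism $W_\nu Y\cong W_{\mu'}W_\mu Y$ that splits $t$ into its parts over $\mu'$ and over $\mu$. Part (4) holds because $M\mapsto W_\nu M=M\times_Y W_\nu Y$ preserves colimits of presheaves over $Y$.
\end{proof}

The difficulty in combining (3) and (4) is that a cell of $W_\mu Y$ could have many vertices over a single element of $\mu'$. The following condition prevents this.

\begin{defn}\label{def:narrow}
We call $A$, with its chosen set $E$, \emph{narrow} if every $\vt(a)$ is finite and the following holds. Whenever a morphism $f\colon b\to a$ sends two distinct vertices to the same vertex $v$, it factors through a non-invertible split epimorphism $s\colon b\to b'$ that identifies distinct vertices only if both lie in $f^{-1}(v)$.
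\end{defn}

\begin{ex}
The category $\Delta$ is narrow: we have $f(j-1)=f(j)=v$ for some $j$, and we take for $s$ the codegeneracy identifying these two vertices.

For $\Theta_n$ with $n\ge1$, and for $\Theta$, we use the wreath product description \cite{Berger}. The object $b=[m](b_1,\dots,b_m)$ has vertices $0,\dots,m$, on which $f$ is monotone. So again $f(j-1)=f(j)=v$ for some $j$. Then $f$ has no component on $b_j$, so it factors through the map $s$ that deletes $b_j$ and identifies $j-1$ with $j$. This map has a section, since there is a morphism between any two of the $b_i$.

For $\Omega$, the vertices in our sense are the edges of a tree. Every morphism is a composite of degeneracies followed by a map that is injective on edges \cite{MW}. Hence two edges sent to $v$ are joined by a chain of unary nodes, all of whose edges are sent to $v$. We take for $s$ the degeneracy that deletes one of these nodes.
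\end{ex}

\begin{thm}\label{thm:objects}
If $A$ is narrow, then every map in $\mcA$ is a transfinite composite of pushouts of iso-horn inclusions. Hence $\ol{\IsoHorn}=\ol{\mcA}$, and a presheaf $X$ is fibrant exactly when $X\to\ast$ has the right lifting property with respect to $\IsoHorn$.
\end{thm}

\begin{proof}
Identify sets of vertices of $a/\Gamma$ with $\Gamma$-invariant subsets $\nu\cin\vt(a)$. We show that $\partial a/\Gamma\hookrightarrow a/\Gamma$ widened at $\nu$ is such a composite. The proof is by induction on the size of $\nu\cin\vt(a)$, for all $a$ and $\Gamma$ at once.

If $\nu$ is empty the map is an identity, and if $\nu$ is one orbit it is an iso-horn inclusion. Otherwise write $\nu=\mu\sqcup\mu'$ with both parts invariant and non-empty, and apply Lemma~\ref{lem:wide}(3). The inductive hypothesis covers the first factor. By Lemma~\ref{lem:wide}(4), the second factor is built from maps $\partial b/\Gamma'\hookrightarrow b/\Gamma'$ widened at $f^{-1}(\mu')$, where
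\[
(t,\bar f)\colon b\to W_\mu(a/\Gamma)
\]
is a non-degenerate cell and $f\colon b\to a$ represents $\bar f$. It suffices to show that each $v\in\mu'$ has at most one preimage under $f$, for then $|f^{-1}(\mu')|\le|\mu'|<|\nu|$.

Suppose $v$ has two preimages, and write $f=f's$ as in Definition~\ref{def:narrow}. Since $v\notin\mu$, the function $t$ vanishes on $f^{-1}(v)$. It is therefore constant on the fibers of $s$, so $t=t's$ for some $t'\in J(b')$. Thus $(t,\bar f)=(t',\bar f')s$, and $(t',\bar f')$ lies in $W_\mu(a/\Gamma)$ because $s$ has a section. This contradicts non-degeneracy.

The remaining claims follow from Lemma~\ref{lem:wide}(1) and Theorem~\ref{thm:cisinski}.
\end{proof}

\section{Stopping rules and subdivisions}\label{sec:subdivisions}

We now construct subdivisions and show that they preserve homotopy types. Here $A$ need not be narrow. We begin with a single step of subdivision.

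\begin{defn}
For $a$ in $A$, let $Sa$ be the following presheaf. A cell $b\to Sa$ is a triple $(x,F,G)$, where $x\colon b\to a$ is a morphism and $F=(F_j)$ and $G=(G_j)$ are families of faces of $a$ indexed by $\vt(b)$. We require that these faces together form a chain and that
\[
\im x\cin F_j\cin G_k\qquad\text{for all }j,k\in\vt(b).
\]
Morphisms $b'\to b$ act by precomposition, and morphisms $a\to a'$ act by composing with $x$ and taking images of faces. We extend $S$ to a colimit-preserving endofunctor of $\Psh(A)$. The formula $\pi(x,F,G)=x$ defines a natural map $\pi\colon SX\to X$.
\end{defn}

\begin{ex}
We have $S\Delta[0]=\Delta[0]$. From left to right, the vertices in the picture of $S\Delta[1]$ in the introduction are
\[
(0,0,0),\quad(0,0,01),\quad(0,01,01),\quad(1,01,01),\quad(1,1,01),\quad(1,1,1).
\]
\end{ex}

\begin{lem}\label{lem:S}
The functor $S$ preserves monomorphisms and intersections of pairs of subpresheaves, and $\pi\colon SX\to X$ is a weak equivalence for every $X$.
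\end{lem}

\begin{proof}
Call the largest $G_k$ the \emph{support} of $(x,F,G)$. For a monomorphism $d\colon a'\to a$, the map $Sd$ identifies $Sa'$ with the cells of $Sa$ whose support lies in $\im d$.

A cell of $S(\partial a)$ is represented by a pair $(f,u)$, with $f\colon a'\to\partial a$ and $u$ a cell of $Sa'$. Replacing $a'$ by the support of $u$, we may assume that $u$ has full support. Pushing $u$ forward along the split epimorphism part of $f$ keeps its support full, so we may also assume that $f$ is a monomorphism. Then the image of $(f,u)$ in $Sa$ has support $\im f$, and so it determines $(f,u)$ up to an isomorphism of $a'$. Hence $S(\partial a)\to Sa$ is injective. So is its quotient $S(\partial a/\Gamma)\to S(a/\Gamma)$ by $\Gamma$, and Proposition~\ref{prop:cells} shows that $S$ preserves all monomorphisms.

For $M,M'\cin X$, the pushout $SM\sqcup_{S(M\cap M')}SM'=S(M\cup M')$ therefore embeds in $SX$. This gives $SM\cap SM'=S(M\cap M')$.

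The map $\pi\colon Sa\to a$ has the section $x\mapsto(x,a,a)$. Replacing $G_j$ by $a$ whenever $t_j=1$ defines a homotopy $J\times Sa\to Sa$ from the identity to $(x,F,G)\mapsto(x,F,a)$. Treating the $F_j$ in the same way gives a homotopy from the latter map to $(x,F,G)\mapsto(x,a,a)$. All of these maps are $\operatorname{Aut}(a)$-equivariant, so $\pi$ is a homotopy equivalence at each $a/\Gamma$. Lemma~\ref{lem:induction} finishes the proof.
\end{proof}

To iterate $S$ a varying number of times, we need a way to say where to stop.

\begin{defn}
A \emph{piece} of a cell $\sigma$ of $X$ is a cell of $S(\im\sigma)\cin SX$. A \emph{thread} in $L$ is a sequence of cells $\sigma_k$ of $S^kL$, for $k\ge0$, in which $\sigma_{k+1}$ is a piece of $\sigma_k$. A \emph{stopping rule} $T$ on $L$ is a sequence of subpresheaves $T_k\cin S^kL$ such that
\begin{enumerate}
\item $ST_k\cin T_{k+1}$ for all $k$, and
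\item for every thread $(\sigma_k)$ there is a $k$ such that $\sigma_k$ lies in $T_k$.
\end{enumerate}
We call the cells of the $T_k$ \emph{stopped}. The \emph{subdivision of $L$ by $T$} is
\[
L^T=\colim\Bigl(T_0\xleftarrow{\ \pi\ }ST_0\hookrightarrow T_1\xleftarrow{\ \pi\ }ST_1\hookrightarrow T_2\xleftarrow{\ \pi\ }\cdots\Bigr).
\]
The composites $S^kL\to S^{k-1}L\to\cdots\to L$ of the maps $\pi$ induce a map $\pi^T\colon L^T\to L$.
\end{defn}

\begin{ex}
If $T_0=L$, then $L^T=L$. If $L$ is the union of a sequence $L_0\cin L_1\cin\cdots$, then $T_k=S^kL_k$ is a stopping rule. It subdivides the cells of $L_k$ outside $L_{k-1}$ exactly $k$ times.
\end{ex}

Every cell of $SX$ is a piece of some cell of $X$, and pieces of stopped cells are stopped. It follows that $T[k]=(T_k,T_{k+1},\dots)$ is a stopping rule on $S^kL$.

Given $u\colon M\to L$, the preimages $(S^ku)^{-1}(T_k)$ form a stopping rule $u^*T$ on $M$. We abbreviate $M^{u^*T}$ to $M^T$. If $u$ lands in $T_0$, then $M^T=M$. If $T'\cin T$, meaning that $T'_k\cin T_k$ for all $k$, then there is a natural map $M^{T'}\to M^T$ over $M$.

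\begin{lem}\label{lem:functor}
The functor $\Psh(A)/L\to\Psh(A)$ given by $M\mapsto M^T$ preserves colimits and monomorphisms.
\end{lem}

\begin{proof}
Both $S$ and pullback preserve colimits. Hence so does each term of the diagram defining $M^T$, and so does its colimit.

The presheaf $L^T$ is formed by successive pushouts along the inclusions $ST_k\cin T_{k+1}$. Its set of cells is therefore
\[
T_0\sqcup\coprod_{k\ge0}(T_{k+1}\smallsetminus ST_k).
\]
For $M\cin L$, Lemma~\ref{lem:S} gives $S(T_k\cap S^kM)=ST_k\cap S^{k+1}M$. So each summand for $M^T$ is a subset of the corresponding summand for $L^T$, and $M^T\to L^T$ is injective. For a general monomorphism $M\hookrightarrow M'$ over $L$, apply this to the rule pulled back to $M'$.
\end{proof}

The condition on threads is what makes the next proposition true.

\begin{prop}\label{prop:equivalence}
For every stopping rule $T$ on $L$, the map $\pi^T\colon L^T\to L$ is a weak equivalence.
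\end{prop}

\begin{proof}
Call a presheaf with a stopping rule $(M,U)$ \emph{bad} if $M^U\to M$ is not a weak equivalence. We make two observations about a bad pair $(M,U)$.

First, by Lemmas~\ref{lem:induction} and~\ref{lem:functor}, there is a map $\tau\colon a/\Gamma\to M$ such that $(a/\Gamma,\tau^*U)$ is bad.

Second, $(SM,U[1])$ is bad. Indeed, the definition of $M^U$ gives a pushout square over $M$
\[
\begin{tikzcd}
SU_0\arrow[r,hook]\arrow[d,"\pi"'] & {(SM)^{U[1]}}\arrow[d]\\
U_0\arrow[r,hook] & M^U,
\end{tikzcd}
\]
whose right vertical map is a weak equivalence by left properness. Since $SM\to M$ is also a weak equivalence, the claim follows by 2-out-of-3.

Suppose that $(L,T)$ is bad. We construct maps $\sigma_k\colon M_k=a_k/\Gamma_k\to S^kL$ such that $(M_k,\sigma_k^*T[k])$ is bad. The first observation provides $\sigma_0$. Given $\sigma_k$, the second shows that $(SM_k,(S\sigma_k)^*T[k+1])$ is bad. The first then provides $\tau\colon M_{k+1}\to SM_k$, and we set $\sigma_{k+1}=S\sigma_k\circ\tau$.

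The cells $a_k\to M_k\to S^kL$ form a thread, so some $\sigma_k$ lands in $T_k$. But then $M_k^{T[k]}\to M_k$ is an isomorphism, a contradiction.
\end{proof}

\section{The fibrations in terms of subdivided iso-horn inclusions}\label{sec:fibrations}

In this section we prove part (2) of the Main Theorem. Fix a set $\Lambda$ of widened inclusions with $\ol\Lambda=\ol{\mcA}$. We can always take $\Lambda=\mcA$, and when $A$ is narrow we can take $\Lambda=\IsoHorn$.

\begin{defn}
Let $\Sd(\Lambda)$ be the set of inclusions $\bV^T\hookrightarrow\tri{}^T$, where $\bV\hookrightarrow\tri$ is in $\Lambda$ and $T$ is a stopping rule on $\tri$. The members of $\Sd(\IsoHorn)$ are the \emph{subdivided iso-horn inclusions}.
\end{defn}

\begin{lem}\label{lem:anodyne}
If $M\hookrightarrow L$ is anodyne and $T$ is a stopping rule on $L$, then $M^T\to L^T$ is a trivial cofibration and lies in $\ol{\Sd(\Lambda)}$.
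\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:functor}, Proposition~\ref{prop:equivalence} and 2-out-of-3. For the second, consider the class of maps for which it holds for every rule on the codomain. This class contains $\Lambda$, and it is closed under pushouts and transfinite composites by Lemma~\ref{lem:functor}. It is also closed under retracts. If $M\to L$ is a retract of $M'\to L'$, then the retraction $L'\to L$ places the whole retract diagram over $L$, and we may apply $(-)^T$ to it.
\end{proof}

We next compare a presheaf with the fibrant replacement given by the small object argument. Let $Q_0X=X$. Obtain $Q_{\alpha+1}X$ by attaching one copy of $\tri$ along each map $\bV\to Q_\alpha X$, for each $\bV\hookrightarrow\tri$ in $\Lambda$, and take unions at limit ordinals. For a sufficiently large regular cardinal $\kappa$, independent of $X$, the presheaf $QX=Q_\kappa X$ is fibrant.

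The \emph{rank} of a cell $\sigma$ of $QX$ is the least $\alpha$ such that $\sigma$ lies in $Q_\alpha X$. It is zero or a successor. A cell of rank $\alpha+1$ has a unique \emph{presentation} $\sigma=cz$, where $c\colon\tri\to Q_{\alpha+1}X$ is one of the copies attached to $Q_\alpha X$ and $z$ is a cell of $\tri$ outside $\bV$.

For a map $p\colon X\to Y$, the map $Qp$ sends the copy attached along $u$ identically to the copy attached along $Q_\alpha p\circ u$. It therefore preserves ranks and presentations. By induction on $\alpha$, it is a monomorphism if $p$ is.

The key fact is that a single subdivision lowers all ranks at once.

\begin{lem}\label{lem:descent}
There is a map $h\colon SQX\to QX$, natural in $X$, that restricts to $\pi$ on $SX$ and sends $SQ_{\alpha+1}X$ into $Q_\alpha X$ for every $\alpha$.
\end{lem}

\begin{proof}
We define a map $h_\sigma\colon Sa\to QX$ for each cell $\sigma\colon a\to QX$. For a face $I$ of $a$, let $\rho(I)$ be the rank of the cell $\sigma|I$. The function $\rho$ is monotone.

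Given a cell $(x,F,G)\colon b\to Sa$, let $I$ be the largest $F_j$, so that $\im x\cin F_j\cin I\cin G_j$ for all $j$. Define $t\in J(b)$ by
\[
t_j=\begin{cases}0&\text{if }\rho(F_j)=\rho(G_j),\\ 1&\text{if }\rho(F_j)<\rho(G_j),\end{cases}
\]
and, using Lemma~\ref{lem:wide}(2), set
\[
h_\sigma(x,F,G)=\begin{cases}\sigma x&\text{if }\rho(I)=0,\\ c(t\cdot zx)&\text{if $\rho(I)>0$ and $\sigma|I$ has presentation }cz.\end{cases}
\]
If $t=1$, the value is $\sigma x$ in both cases.

We check that $h_\sigma$ is a map of presheaves. Restricting along $\theta\colon b'\to b$ replaces $t$ by $t\theta$ and $I$ by a face $I'\cin I$. If $\rho(I')=\rho(I)$, then either both are zero or $\sigma|I'$ has presentation $c(z|I')$, and the formula commutes with restriction. If $\rho(I')<\rho(I)$, then every vertex $j$ in the image of $\theta$ satisfies
\[
\rho(F_j)\le\rho(I')<\rho(I)\le\rho(G_j).
\]
Hence $t\theta=1$, and restricting before or after applying $h_\sigma$ gives $\sigma x\theta$.

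Now let $\phi\colon a'\to a$ be a morphism and $I'$ a face of $a'$. The map $I'\to\phi(I')$ is an epimorphism onto a representable presheaf, so it splits. Thus $\sigma\phi|I'$ and $\sigma|\phi(I')$ have the same rank, and if the latter has presentation $cz$ then the former has presentation $c(z\phi)$. It follows that $h_{\sigma\phi}=h_\sigma\circ S\phi$, so the maps $h_\sigma$ assemble into a map $h$. It equals $\pi$ on $SX$, and it is natural because each $Qp$ preserves ranks and presentations.

Finally, let $\sigma$ lie in $Q_{\alpha+1}X$. The cell $h_\sigma(x,F,G)$ lies in $Q_{\rho(I)}X$, so we may assume that $\rho(I)=\alpha+1$. If $zx$ lies in $\bV$, then so does $t\cdot zx$. If not, then $\sigma x$ has rank $\alpha+1$. This forces $\rho(F_j)=\rho(G_j)=\alpha+1$ for all $j$, so $t=0$ and again $t\cdot zx$ lies in $\bV$. In both cases the value lies in $c(\bV)\cin Q_\alpha X$.
\end{proof}

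Iterating $h$ moves everything into $X$, and this process defines a stopping rule.

\begin{prop}\label{prop:retract}
There are stopping rules $R_X$ on $QX$ with $(R_X)_0=X$ and with $(Qp)^*R_Y=R_X$ for every $p\colon X\to Y$. The inclusion $X\hookrightarrow(QX)^{R_X}$ has a retraction $r_X$ that is natural in $X$.
\end{prop}

\begin{proof}
Define $h_k\colon S^kQX\to QX$ by $h_0=\id$ and $h_{k+1}=h\circ Sh_k$, and let $R_k=h_k^{-1}(X)$. The map $Sh_k$ sends $SR_k$ into $SX$, so on $SR_k$ we have
\begin{equation}\label{eq:compatible}
h_{k+1}=\pi\circ Sh_k=h_k\circ\pi.
\end{equation}
In particular $SR_k\cin R_{k+1}$.

Let $(\sigma_k)$ be a thread. Then $Sh_k\circ\sigma_{k+1}$ is a piece of $h_k\sigma_k$. By Lemma~\ref{lem:descent}, the ranks of the cells $h_k\sigma_k$ strictly decrease for as long as they are positive. They therefore reach zero, so $R_X=(R_k)$ is a stopping rule.

By \eqref{eq:compatible}, the maps $h_k\colon R_k\to X$ induce a map $r_X\colon(QX)^{R_X}\to X$, which is the identity on $R_0=X$. The maps $h_k$ are natural and $(Qp)^{-1}(Y)=X$. Hence $(Qp)^*R_Y=R_X$ and $r_X$ is natural.
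\end{proof}

\begin{thm}\label{thm:fibrations}
For every Eilenberg--Zilber category $A$, the set $\Sd(\Lambda)$ generates the trivial cofibrations of the minimal model structure. In particular, if $A$ is narrow, the following are equivalent for a map $p$ of presheaves.
\begin{enumerate}
\item The map $p$ is a fibration.
\item The map $p$ has the right lifting property with respect to every subdivided iso-horn inclusion.
\end{enumerate}
\end{thm}

\begin{proof}
The maps in $\Sd(\Lambda)$ are trivial cofibrations by Lemma~\ref{lem:anodyne}. Conversely, let $i\colon X\hookrightarrow Y$ be a trivial cofibration. Then $Qi$ is a trivial cofibration with fibrant codomain, so it is anodyne. Proposition~\ref{prop:retract} gives a retract diagram
\[
\begin{tikzcd}
X\arrow[r,hook]\arrow[d,hook,"i"'] & {(QX)^{R_X}}\arrow[r,"r_X"]\arrow[d,hook] & X\arrow[d,hook,"i"]\\
Y\arrow[r,hook] & {(QY)^{R_Y}}\arrow[r,"r_Y"'] & Y
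\end{tikzcd}
\]
whose middle map is the subdivision of $Qi$ by $R_Y$. That map lies in $\ol{\Sd(\Lambda)}$ by Lemma~\ref{lem:anodyne}, and hence so does $i$.
\end{proof}

\section{The number of generators for simplicial sets}\label{sec:size}

From now on $A=\Delta$. Each $S\Delta[n]$ is countable, so subdivided iso-horn inclusions are maps between countable simplicial sets. We determine how many generators are needed, starting with the lower bound.

\begin{lem}\label{lem:rigid}
Let $Z$ be $\Delta[n]$ or a skeleton $\sk_kJ$. Then $Z$ is fibrant, and every weak equivalence $K\to B$ induces a bijection $\operatorname{Hom}(B,Z)\to\operatorname{Hom}(K,Z)$.
\end{lem}

\begin{proof}
Every map $J\to Z$ is constant, and the simplices of $Z$ are determined by their vertices. So every map $J\times X\to Z$ factors through the projection to $X$. It follows that $Z$ has extensions along the maps in $\mcA$, and that homotopic maps into $Z$ are equal.
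\end{proof}

Our test maps come from mapping telescopes of the skeleta of $J$, with cylinders of prescribed lengths. Let $P_m$ be the simplicial set whose simplices are the sequences of integers at least $m$ in which any two entries differ by at most one. It is an infinite chain of copies of $J$, starting at the vertex $m$. For a non-decreasing function $f\colon\bN\to\bN$, consider the inclusion
\[
i_f\colon\ \{0\}\times P_{f(0)}\ \hookrightarrow\ Y_f=\bigcup_{k\ge0}\sk_kJ\times P_{f(k)}\ \cin\ J\times P_0 .
\]

\begin{lem}\label{lem:telescope}
The map $i_f$ is a trivial cofibration and is not a fibration.
\end{lem}

\begin{proof}
For any $K$, the inclusion $K\times\{m\}\hookrightarrow K\times P_m$ is a composite of pushouts of $K\times\{0\}\hookrightarrow K\times J$. So the projection $K\times P_m\to K$ is a weak equivalence.

Let $Y^k$ be the union of the terms of $Y_f$ of index at most $k$. It is obtained from $Y^{k-1}$ by attaching $\sk_kJ\times P_{f(k)}$ along $\sk_{k-1}J\times P_{f(k)}$. By induction, each projection $Y^k\to\sk_kJ$ is a weak equivalence, and so is their union $Y_f\to J$. Thus the source and target of $i_f$ are both weakly equivalent to the point.

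If $i_f$ were a fibration, it would lift against itself and be invertible. But it misses the vertex $(1,f(0))$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\mcG$ be a set of trivial cofibrations whose codomains have fewer than $\fd$ vertices in total. Then some $i_f$ has the right lifting property with respect to $\mcG$. In particular, $\mcG$ does not generate the trivial cofibrations.
\end{prop}

\begin{proof}
Take $K\hookrightarrow B$ in $\mcG$ and a vertex $y$ of $B$. Let $C_y$ be the set of maps $\chi\colon B\to J$ that take the value $1$ at $y$ and vanish both on $K$ and outside the connected component of $y$. It is a closed, hence compact, subset of $\{0,1\}^{\vt(B)}$.

Fix $k$. By Lemma~\ref{lem:rigid}, a map $B\to\sk_kJ$ that vanishes on $K$ vanishes everywhere. So each $\chi\in C_y$ sends some simplex of $B$ outside $\sk_kJ$, and that simplex lies in the component of $y$. For a fixed simplex this is an open condition on $\chi$. By compactness, there is a number $d_y(k)$ such that for every $\chi\in C_y$ the simplex can be chosen to have a vertex within $d_y(k)$ edges of $y$, ignoring directions.

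As the member of $\mcG$, the vertex $y$ and the constant $N\in\bN$ vary, we obtain fewer than $\fd$ functions $N+d_y$. Choose $f$ that is not bounded pointwise by any of them. Increasing $f$ if necessary, we may take it to be non-decreasing.

Consider a square from a member $K\hookrightarrow B$ of $\mcG$ to $i_f$, with bottom map $(\chi,\ell)\colon B\to Y_f\cin J\times P_0$. If $\chi=0$, the square has a lift. Otherwise $\chi(y)=1$ for some $y$, and $\chi$ agrees on the component of $y$ with a member of $C_y$. So for each $k$ there is a simplex $\sigma$, with a vertex within $d_y(k)$ edges of $y$, such that $\chi\sigma$ is not in $\sk_kJ$. By the definition of $Y_f$, the simplex $\ell\sigma$ lies in $P_{f(k)}$. Since $\ell$ changes by at most one along an edge,
\[
f(k)\le\ell(y)+d_y(k)\qquad\text{for all }k.
\]
This contradicts the choice of $f$.
\end{proof}

For the upper bound we first count stopping rules. The following lemma is a variant of the known fact that the compact subsets of $\mathbb{Q}$ have cofinality $\fd$ under inclusion \cite{vD}.

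\begin{lem}\label{lem:cofinal}
For a countable simplicial set $L$, there is a set $\mcT(L)$ of at most $\fd$ stopping rules on $L$ such that every stopping rule on $L$ contains one of them.
\end{lem}

\begin{proof}
Let $\Sigma$ be the disjoint union of the sets of simplices of the $S^kL$. It is countable. For a stopping rule $T$, the relation ``is a piece of'' is well-founded on the unstopped elements of $\Sigma$. Its height function $\beta_T$ strictly decreases from a simplex to its unstopped pieces, and it is bounded by a countable ordinal.

For each $\alpha<\omega_1$, fix an injection $e_\alpha\colon\alpha\to\bN$. Given $g\colon\Sigma\to\bN$, call a rule $T$ \emph{$(\alpha,g)$-bounded} if $\beta_T(\sigma)<\alpha$ and $e_\alpha(\beta_T(\sigma))\le g(\sigma)$ for every unstopped $\sigma$. Let $T(\alpha,g)$ be the termwise intersection of all $(\alpha,g)$-bounded rules. It satisfies the first condition on a stopping rule.

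Suppose that $T(\alpha,g)$ stops no term of some thread $(\sigma_k)$. For each $k$, some $(\alpha,g)$-bounded rule leaves $\sigma_k$ unstopped, and hence leaves $\sigma_0,\dots,\sigma_k$ unstopped. So there are ordinals $\alpha>\beta_0>\dots>\beta_k$ with $e_\alpha(\beta_j)\le g(\sigma_j)$ for all $j\le k$. For each $j$ only finitely many ordinals satisfy this inequality. K\H{o}nig's lemma now gives an infinite descending sequence of ordinals, which is impossible. Thus $T(\alpha,g)$ is a stopping rule.

Let $\mcT(L)$ consist of the rules $T(\alpha,g)$ with $\alpha<\omega_1$ and with $g$ in a fixed cofinal subset of $\bN^\Sigma$ of size at most $\fd$. There are at most $\aleph_1\cdot\fd=\fd$ of them. Every rule is $(\alpha,g)$-bounded for one of these pairs, and it then contains $T(\alpha,g)$.
\end{proof}

Write $M_n\hookrightarrow L_n$ for the member $(\{0\}\times\Delta[n])\cup(J\times\partial\Delta[n])\hookrightarrow J\times\Delta[n]$ of $\mcA$.

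\begin{prop}\label{prop:upper}
Let $\mcG$ consist of $\mcA$ and the maps $M_n^T\hookrightarrow L_n^T$ with $n\ge0$ and $T\in\mcT(L_n)$. Then $\mcG$ generates the trivial cofibrations.
\end{prop}

\begin{proof}
The members of $\mcG$ are trivial cofibrations. By the small object and retract arguments, it suffices to show that a weak equivalence $p\colon X\to Y$ with the right lifting property with respect to $\mcG$ is a trivial fibration. So consider a lifting problem for $p$ given by $u\colon\partial\Delta[n]\to X$ and $v\colon\Delta[n]\to Y$.

The map $Qp$ is a weak equivalence between fibrant objects under $\partial\Delta[n]$. It therefore induces a bijection on homotopy classes of maps from $\Delta[n]$ relative to the boundary. This gives maps $m\colon M_n\to QX$ and $H\colon L_n\to QY$ such that $Qp\circ m=H|M_n$, the map $m$ is the constant homotopy at $u$ on $J\times\partial\Delta[n]$, and $H$ is $v$ on $\{1\}\times\Delta[n]$.

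Choose $T\in\mcT(L_n)$ with $T\cin H^*R_Y$. Proposition~\ref{prop:retract} gives a commutative diagram
\[
\begin{tikzcd}
M_n^T\arrow[r]\arrow[d,hook] & {(QX)^{R_X}}\arrow[r,"r_X"]\arrow[d] & X\arrow[d,"p"]\\
L_n^T\arrow[r] & {(QY)^{R_Y}}\arrow[r,"r_Y"'] & Y,
\end{tikzcd}
\]
and the outer rectangle has a lift $\lambda\colon L_n^T\to X$. Put $D=(\{1\}\times\Delta[n])^T$ and $\partial D=(\{1\}\times\partial\Delta[n])^T$. Since $u$ lands in $X=(R_X)_0$ and $v$ lands in $Y=(R_Y)_0$, we have $\lambda|\partial D=u\pi^T$ and $p\lambda|D=v\pi^T$.

Let $D'=D\sqcup_{\partial D}\partial\Delta[n]$. The induced map $q\colon D'\to\Delta[n]$ is a weak equivalence by Proposition~\ref{prop:equivalence}, left properness and 2-out-of-3. The maps $\lambda$ and $u$ induce $\lambda'\colon D'\to X$ with $p\lambda'=vq$.

Factor $q$ as a monomorphism $D'\hookrightarrow D''$ followed by a trivial fibration $q''$. By Lemma~\ref{lem:rigid} the object $D''$ is fibrant, so the trivial cofibration $D'\hookrightarrow D''$ is anodyne. Hence $\lambda'$ extends to $\lambda''\colon D''\to X$ with $p\lambda''=vq''$. The trivial fibration $q''$ has a section $s$ extending $\partial\Delta[n]\to D'\to D''$, and $\lambda''s$ solves the lifting problem.
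\end{proof}

\begin{thm}\label{thm:size}
The trivial cofibrations of the minimal model structure on simplicial sets are generated by a set of $\fd$ subdivided iso-horn inclusions. They are not generated by any set of maps whose codomains have fewer than $\fd$ vertices in total. In particular, they are not generated by $\IsoHorn$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:objects}, the map $M_n\hookrightarrow L_n$ is a composite of pushouts of iso-horn inclusions. There are countably many of these pushouts, since each adds a simplex and $L_n$ is countable. By Lemma~\ref{lem:functor}, each map in Proposition~\ref{prop:upper} therefore lies in the class generated by countably many subdivided iso-horn inclusions. This gives a generating set of size at most $\fd$. The lower bound is Proposition~\ref{prop:lower}.
\end{proof}

We end with a question that our methods leave open.

\begin{rmk}
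Cube categories and $\Delta\times\Delta$, with their usual vertices, are not narrow. For instance, the projection of a square onto an edge cannot be collapsed over one endpoint alone. For bisimplicial sets, and for any cube category that is Eilenberg--Zilber, Theorem~\ref{thm:fibrations} still applies with $\Lambda=\mcA$. We do not know whether iso-horn inclusions generate the anodyne maps in these cases.
\end{rmk}

\end{document}
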